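\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Continued fractions and best approximations in dimension $d$]
{No continued fraction algorithm finds all best approximations
in dimension seven or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J70, 11J13, 11H06}

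\maketitle

\noindent\textsc{R\'esum\'e.}
En dimension $d\geq 7$, tout d\'eveloppement en fraction continue d'un vecteur
g\'en\'erique omet une proportion positive de ses meilleures approximations
euclidiennes. Il en va de m\^eme pour toute norme en grande dimension. En
revanche, il existe en toute dimension un d\'eveloppement qui les rencontre
avec des lacunes born\'ees, et qui a les propri\'et\'es de Dirichlet et de
Lagrange.

\medskip

\noindent\textsc{Abstract.}
Szekeres conjectured that his multidimensional continued fraction produces all
best approximations, and Brentjes built an algorithm which does so in dimension
two. We prove that in dimension $d\geq 7$ every expansion of a generic vector by
nested unimodular cones misses a positive proportion of its euclidean best
approximations. The obstruction is a set of $36$ roots of the lattice $E_8$. The
same holds for best linear forms, for suitable bases of every real number field
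of degree $d+1$, for the maximum norm when $d\geq 16$, and for every norm when
$d$ is large. In the other direction we construct, in every dimension and for
every rationally independent vector, an expansion which meets the euclidean best
approximations with bounded gaps. It has the Dirichlet and Lagrange loop
properties obtained by Drouin in dimension two.

\section{Introduction and results}

\subsection{A first presentation of the results}

The regular continued fraction of a real number gives all its best
approximations, attains Dirichlet's exponent, and recognizes the quadratic
irrationals. In dimension two, Drouin \cite{Drouin} obtained versions of the last
two properties for his Smallest Vector Algorithm, together with a weak version of
the first. The present paper is about the first property at full strength, in any
dimension.

\medskip
\emph{Is there a $d$-dimensional continued fraction algorithm whose convergents
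include all the best approximations?}
\medskip

In 1970 Szekeres \cite{Szekeres} introduced an algorithm in every dimension. He
conjectured that it produces all best simultaneous approximations and all best
linear forms; see Cusick \cite{Cusick}. In 1981 Brentjes \cite{Brentjes2,
Brentjes} answered the question positively for $d=2$ and the euclidean norm, with
another algorithm. To our knowledge, it has not been answered in any higher
dimension.

We show that the answer is negative from dimension seven on. An algorithm of the
usual kind generates a decreasing sequence of cones around the vector
$\bX=(1,\theta)$, where $\theta\in\R^d$, and each cone is spanned by a basis of
$\Z^{d+1}$. We call such a sequence an \emph{expansion}, whatever the rule which
produced it. The rule may use the whole past, and may know all the best
approximations in advance.

\begin{theorem}[Omission Theorem]\label{thm:omit}
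Let $\R^d$ carry the euclidean norm with $d\geq 7$, or the maximum norm with
$d\geq 16$.

\textbf{First Part.} There is $\delta>0$ such that, for almost every
$\theta\in\R^d$ and all large $K$, every expansion of $\theta$ misses at least
$\delta K$ of the first $K$ best approximations, and at least $\delta K$ of the
first $K$ best linear forms.

\textbf{Second Part.} Let $\mathbb{K}\subset\R$ be any number field of degree
$d+1$. The same conclusion holds, with $\delta$ depending on $\theta$, for a
dense set of vectors $\theta$ such that $(1,\theta)$ is a basis of $\mathbb{K}$.
\end{theorem}

We also prove that a positive proportion of the euclidean best approximations can
always be found. This is done by an expansion which has the two other classical
properties as well (Theorem \ref{thm:gaps}).

\subsection{The case of dimension one}

Let $\theta>0$ be irrational and start from the canonical basis of $\Z^2$. At
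each step, replace one basis vector by the sum of the two, in such a way that
$(1,\theta)$ stays in the cone. Every best approximation $(q,p)$ of $\theta$ is a
basis vector at some step. Other vectors, the intermediate fractions, appear too.

In higher dimension we likewise allow any number of extra vectors. The best
approximations may appear in any order, and consecutive ones are not required to
belong to a common basis.

\subsection{Definitions and statements}

Throughout, $d\geq 2$ and the coordinates of $\bX=(1,\theta)$ are rationally
independent. For $\bu=(q,p)\in\R\times\R^d$ we put
\[
q(\bu)=q,\qquad y(\bu)=p-q\theta .
\]
A vector $\bg\in\Z^{d+1}$ also acts as a linear form. If $\widehat{\bg}\in\Z^d$
consists of its last $d$ coordinates, then
\begin{equation}\label{eq:pair}
\bg\cdot\bu=q(\bu)\,(\bg\cdot\bX)+\widehat{\bg}\cdot y(\bu).
\end{equation}
A norm $\|\cdot\|$ is fixed on $\R^d$. The euclidean norm is written $|\cdot|$.

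\begin{definition}
An integer vector $\bv$ with $q(\bv)\geq1$ is a \emph{best approximation} if
$\|y(\bu)\|\geq\|y(\bv)\|$ for all integer $\bu$ with $1\leq q(\bu)\leq q(\bv)$,
with strict inequality when $q(\bu)<q(\bv)$. We list them as
$\bv_0,\bv_1,\dots$, one for each denominator, in increasing order, and we put
$q_k=q(\bv_k)$ and $r_k=\|y(\bv_k)\|$.

An integer vector $\bg$ with $\widehat{\bg}\neq0$ and $\bg\cdot\bX>0$ is a
\emph{best linear form} if $|\bff\cdot\bX|>\bg\cdot\bX$ for all integer
$\bff\neq 0,\pm\bg$ with $\|\widehat{\bff}\|\leq\|\widehat{\bg}\|$. These are
listed by increasing $\|\widehat{\bg}\|$.
\end{definition}

\begin{definition}
An \emph{expansion} of $\theta$ is a sequence of bases
$(\bb_0^{(s)},\dots,\bb_d^{(s)})$ of $\Z^{d+1}$, $s\geq0$, whose cones
$\mathcal{C}^{(s)}=\sum_i\R_{\geq0}\,\bb_i^{(s)}$ satisfy
\[
\bX\in\mathcal{C}^{(s+1)}\subset\mathcal{C}^{(s)}\subset\{q\geq0\}.
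\]
The dual (or polar) basis is $(\bg_0^{(s)},\dots,\bg_d^{(s)})$, and the
\emph{cofactors vector} is $\bX^{(s)}=(\bg_i^{(s)}\cdot\bX)_{0\leq i\leq d}$. The
expansion \emph{finds} a best approximation if it is one of the $\bb_i^{(s)}$,
and a best linear form if it is one of the $\bg_i^{(s)}$. Otherwise it
\emph{misses} it.
\end{definition}

The inclusion of the cones says that each step is given by a nonnegative
unimodular matrix. This covers the algorithms of Jacobi--Perron, Brun, Selmer,
Szekeres, Brentjes and Drouin. The condition $q\geq0$ holds if one starts from
the canonical basis. It also holds after finitely many steps whenever the cones
shrink to the ray through $\bX$.

In large dimension the failure in Theorem \ref{thm:omit} becomes almost total on
long blocks, and the norm no longer matters.

\begin{theorem}[Block Theorem]\label{thm:block}
For each $\varepsilon\in(0,1)$ there are integers $m>1/\varepsilon$ and $d_0$
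with the following property. Let $d\geq d_0$ and let $\R^d$ carry any norm. For
almost every $\theta$ there is $\delta>0$ such that, for all large $K$, the first
$K$ best approximations contain at least $\delta K$ disjoint blocks of $m$
consecutive terms, in each of which no expansion finds more than $\varepsilon m$
terms.

The same is true of best linear forms. Both assertions also hold for a dense set
of $\theta$ such that $(1,\theta)$ is a basis of a given real number field of
degree $d+1$.
\end{theorem}

The next theorem shows what remains possible. Recall that $\theta$ is \emph{badly
approximable} if $\inf_k q_kr_k^d>0$.

\begin{theorem}[Bounded Gaps Theorem]\label{thm:gaps}
Let $\R^d$ carry the euclidean norm. There is an integer $N=N(d)$ such that every
$\theta$ has an expansion with the following properties.

\textbf{a)} \emph{(Best approximation.)} It finds at least one of any $N$
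consecutive best approximations. Moreover $\max_i|y(\bb_i^{(s)})|\to0$.

\textbf{b)} \emph{(Dirichlet.)} If $\theta$ is badly approximable, the two
quantities
\[
\max_i q(\bb_i^{(s)})\cdot\max_i|y(\bb_i^{(s)})|^d,\qquad
\max_i(\bg_i^{(s)}\cdot\bX)\cdot\max_i|\widehat{\bg}_i^{(s)}|^d
\]
are bounded independently of $s$.

\textbf{c)} \emph{(Lagrange.)} It makes a loop, that is,
$\bX^{(s')}=\lambda\bX^{(s)}$ for some $s'>s$, if and only if $(1,\theta)$ is a
basis of a number field. In that case $\lambda$ is a unit which generates the
field.
\end{theorem}

These results have three limitations. For the euclidean norm, the question above
stays open when $3\leq d\leq 6$. The steps in Theorem \ref{thm:gaps} are positive
unimodular matrices, and we do not claim that they split into single
subtractions. Finally, $N(d)$ comes from a compactness argument and is not
computed.

\subsection{The example behind the obstruction}\label{sub:ex}

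\begin{example}
Let $u_1,\dots,u_8$ be the canonical basis of $\R^8$ and
$\sigma=u_1+\dots+u_8$. Put
\[
L_8=\Z^8+\Z\,\frac{\sigma}{3},\qquad
w_{ij}=\frac{\sigma}{3}-u_i-u_j\quad(i<j),
\]
and let $S_8$ consist of the $8$ vectors $u_i$ and the $28$ vectors $w_{ij}$. Let
us approximate the line $\R\sigma$ by points $c$ of $L_8$, with
$\Sigma(c)=c_1+\dots+c_8$ in the role of the denominator. The nearest nonzero
points at the first levels are these:
\[
\begin{array}{c|cccc}
\Sigma & 0 & 1/3 & 2/3 & 1\\ \hline
\text{points} & u_i-u_j & u_i+u_j+u_k-\sigma/3 & w_{ij} & u_i\\
\text{squared distance} & 2 & 15/8 & 3/2 & 7/8
\end{array}
\]
A small tilt of the line breaks the ties. The $36$ points of $S_8$ then become
best approximations whose denominators differ by a factor less than $2$. We shall
see that no expansion can find them all.
\end{example}

\subsection{Plan of the paper}

\begin{itemize}
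\item In \textbf{Section \ref{sec:omit}} we prove the Omission Theorem. We admit
there an Occurrence Lemma, by which a finite configuration, once it is possible,
recurs with positive frequency.
\item In \textbf{Section \ref{sec:block}} we prove the Block Theorem from the
same lemma.
\item In \textbf{Section \ref{sec:occ}} we prove the Occurrence Lemma.
\item In \textbf{Section \ref{sec:gaps}} we deduce the Bounded Gaps Theorem from
a geometrical statement, the Vertex Lemma.
\item In \textbf{Section \ref{sec:vertex}} we prove the Vertex Lemma.
\item In \textbf{Section \ref{sec:bib}} we discuss earlier work and the origin of
the tools.
\end{itemize}

\section{Demonstration of the Omission Theorem}\label{sec:omit}

\subsection{Two basic Lemmas}

The first lemma is well known \cite{LagI,CC}.

\begin{lemma}[Growth]\label{lem:growth}
There is an integer $A$, depending only on $d$ and the norm, such that
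$q_{k+A}\geq2q_k$ and $r_{k+A}\leq r_k/2$ for all $k$. The norms
$\|\widehat{\bg}\|$ of the best linear forms also at least double every $A$
terms.
\end{lemma}

\begin{proof}
Choose $A$ so that, among any $A+1$ points of the ball of radius $2$ in $\R^d$,
two are at distance less than $1/2$. Two of $\bv_k,\dots,\bv_{k+A}$ then have a
difference $\bu$ with $1\leq q(\bu)\leq q_{k+A}-q_k$ and $\|y(\bu)\|<r_k/2$. The
definition of $\bv_k$ gives $q(\bu)>q_k$, and that of $\bv_{k+A}$ gives
$\|y(\bu)\|>r_{k+A}$. Similarly, if $A+1$ consecutive best linear forms had norms
at most twice that of the first, the difference of two of them would contradict
the definition of the first.
\end{proof}

\begin{lemma}[Binary Lemma]\label{lem:binary}
Let $S$ be a finite nonempty set of best approximations with
$\max_S q<2\min_S q$, or of best linear forms with
$\max_S\bg\cdot\bX<2\min_S\bg\cdot\bX$. If one expansion finds every element of
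$S$, there is a homomorphism $\varphi:\Z^{d+1}\to\Z$ such that
$1\in\varphi(S)\subset\{0,1\}$.
\end{lemma}

\begin{proof}
For each element of $S$ choose a step at which it is found.

For best approximations, let $s$ be the earliest of these steps, and number the
basis so that $\bb_0^{(s)}\in S$. Every $\bv\in S$ lies in $\mathcal{C}^{(s)}$,
so $\bv=\sum m_i\bb_i^{(s)}$ with integers $m_i\geq0$. Since $q\geq0$ on the
cone, $q(\bv)\geq m_0\,q(\bb_0^{(s)})$. Hence $m_0\leq1$, and we take for
$\varphi$ the coordinate $m_0$.

For best linear forms, let $s$ be the latest of these steps, with
$\bg_0^{(s)}\in S$. Every $\bg\in S$ is nonnegative on $\mathcal{C}^{(s)}$, so
$\bg=\sum m_i\bg_i^{(s)}$ with integers $m_i\geq0$. The cofactors being
nonnegative, $\bg\cdot\bX\geq m_0\,\bg_0^{(s)}\cdot\bX$. Again $m_0\leq1$.
\end{proof}

\subsection{Patterns}

We write $(h,y)$ for the coordinates on $\R\times\R^d$. Let $L$ be a discrete
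subgroup of this space, of any rank. A point $v\in L$ with $h(v)>0$ and
$y(v)\neq0$ is a \emph{relative minimum} if the closed cylinder
$\{|h|\leq h(v),\ \|y\|\leq\|y(v)\|\}$ meets $L$ only in $0$ and $\pm v$.

\begin{definition}
A \emph{pattern} is a pair $(L,S)$, where $S$ is a finite nonempty set of
relative minima of $L$ with $\max_Sh<2\min_Sh$. It is \emph{tight} if the
cylinder $\{|h|\leq\max_Sh,\ \|y\|\leq\max_S\|y\|\}$ meets $L$ only in $0$ and
$\pm S$.

A \emph{copy} of the pattern is a set $\iota(S)$, where $\iota:L\to\Z^{d+1}$ is
an injective homomorphism, such that $\iota(S)$ is a set of best approximations,
or of best linear forms, satisfying the inequality assumed in Lemma
\ref{lem:binary}.
\end{definition}

\begin{lemma}[Occurrence Lemma]\label{lem:occ}
Let $(L,S)$ be a pattern. There is $\delta>0$ such that, for almost every
$\theta$ and all large $K$, the first $K$ best approximations contain at least
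$\delta K$ disjoint copies of the pattern, and so do the first $K$ best linear
forms. If the pattern is tight, the copies can be chosen to consist of
consecutive terms.

For each real number field $\mathbb{K}$ of degree $d+1$ the same holds, with
$\delta$ depending on $\theta$, for a dense set of $\theta$ such that
$(1,\theta)$ is a basis of $\mathbb{K}$.
\end{lemma}

This is proved in Section \ref{sec:occ}. We apply it to the pair $(L_8,S_8)$ of
Subsection \ref{sub:ex}.

\begin{lemma}\label{lem:E8}
A homomorphism $\varphi:L_8\to\Z$ with $\varphi(S_8)\subset\{0,1\}$ is zero.
\end{lemma}

\begin{proof}
Let $n$ be the number of indices with $\varphi(u_i)=1$. Since
$\varphi(\sigma/3)=n/3$ is an integer, $n$ is $0$, $3$ or $6$. If $n=3$, choose
$i<j$ with $\varphi(u_i)=\varphi(u_j)=1$; then $\varphi(w_{ij})=-1$. If $n=6$,
choose $i<j$ with $\varphi(u_i)=\varphi(u_j)=0$; then $\varphi(w_{ij})=2$. So
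$n=0$ and $\varphi=0$.
\end{proof}

By Lemmas \ref{lem:binary} and \ref{lem:E8}, every expansion misses an element of
each copy of $(L_8,S_8)$. In view of the Occurrence Lemma, Theorem \ref{thm:omit}
follows once $L_8$ is embedded in $\R\times\R^d$ so that $(L_8,S_8)$ is a
pattern. It suffices to do this for $d=7$ and $d=16$ respectively, since further
coordinates may be set equal to zero.

\subsection{The euclidean norm}

Give $\R^8$ the positive definite quadratic form
$Q(c)=\sum c_i^2+\Sigma(c)^2$. For $m\in\Z^8$, the integer $Q(m)$ is even, and so
is
\[
Q(\sigma/3-m)=8-6\,\Sigma(m)+Q(m).
\]
Every point of $L_8$ is, up to sign, of the form $m$ or $\sigma/3-m$. Hence
$Q\geq2$ on $L_8\setminus\{0\}$, and $Q=2$ on $S_8$. (With this form $L_8$ is the
lattice $E_8$, and the elements of $S_8$ are roots.)

The $Q$-scalar product of $\sigma$ and $c$ is $9\,\Sigma(c)$. Choose a $Q$-unit
vector $x$ whose direction is close to that of $\sigma$. Let $h(c)$ be the
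$Q$-scalar product of $x$ and $c$, and let $y(c)$ be the $Q$-orthogonal
projection of $c$ on $x^\perp\simeq\R^7$. Thus $Q=h^2+|y|^2$. On $S_8$ we have
$h>0$ and $y\neq0$, and $\max h/\min h$ is close to $3/2$. We choose $x$ outside
finitely many hyperplanes, so that $h$ is injective on $\{c\in L_8:Q(c)=2\}$.

Let $v\in S_8$, and let $c\in L_8\setminus\{0\}$ satisfy $|h(c)|\leq h(v)$ and
$|y(c)|\leq|y(v)|$. Since $Q(c)\geq2=Q(v)$, both inequalities are equalities.
Then $Q(c)=2$ and $h(c)=\pm h(v)$, so $c=\pm v$. Hence $(L_8,S_8)$ is a pattern.

\subsection{The maximum norm}

Index the eight coordinates by the points of $\F_2^3$. Let $F:\R^8\to\R^{16}$
have the components
\[
\frac45\,\Sigma(c),\qquad
f_i(c)=\frac{4\,\Sigma(c)-11c_i}{10},\qquad
f_B(c)=\frac9{10}\Bigl(\sum_{i\in B}c_i-\frac{\Sigma(c)}2\Bigr),
\]
where $i$ runs over the eight points and $B$ over the seven planes through the
origin.

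We determine the $c\in L_8$ with $0\leq\Sigma(c)\leq1$ and
$\|F(c)\|_\infty\leq1$. Note that $c_i\equiv-\Sigma(c)$ modulo $1$ for every $i$.
The inequalities $|f_i(c)|\leq1$ leave the following possibilities.
\begin{itemize}
\item $\Sigma(c)=0$. Then $c=0$.
\item $\Sigma(c)=1/3$. Three coordinates equal $2/3$ and five equal $-1/3$. The
three points lie in some $B$, or in its complement, and then $|f_B(c)|=27/20$.
So this case does not occur.
\item $\Sigma(c)=2/3$. Two coordinates equal $-2/3$ and six equal $1/3$, so $c$
is some $w_{ij}$.
\item $\Sigma(c)=1$. Then $c$ is some $u_i$.
\end{itemize}
Two components of $F(w_{ij})$ equal $1$, and the others have absolute value at
most $9/10$. One component of $F(u_i)$ equals $4/5$, and the others have absolute
value at most $7/10$.

Let $\gamma$ be a linear form which is injective on $S_8$. For small $\eta>0$ put
\[
h=\Sigma+\eta\gamma,\qquad y=F-\eta\gamma\cdot(1,\dots,1).
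\]
The pair $(h,\|y\|_\infty)$ equals $(\frac23+\eta\gamma,\,1-\eta\gamma)$ at the
$w_{ij}$, and $(1+\eta\gamma,\,\frac45-\eta\gamma)$ at the $u_i$. So on $S_8$ the
norm strictly decreases as $h$ increases. By the list above and discreteness, for
$\eta$ small no point of $L_8$ other than $0$ and $\pm S_8$ lies in the cylinder
of a point of $S_8$. Hence $(L_8,S_8)$ is a pattern, and Theorem \ref{thm:omit}
is proved. \qed

\section{Demonstration of the Block Theorem}\label{sec:block}

\subsection{A lattice built from a code}

Fix a prime $p>3/\varepsilon$.

\begin{lemma}\label{lem:code}
For every large $m$ there is a lattice $L\subset\R^m$, containing the canonical
basis $e_1,\dots,e_m$, such that:

\textbf{a)} every point of $L$ other than $0$ and the $\pm e_i$ has squared
length at least $1+p^{-2}$;

\textbf{b)} if a homomorphism $\varphi:L\to\Z$ takes the value $1$ at some $e_i$,
then $\varphi(e_j)\in\{0,1\}$ for at most $3m/p$ indices $j$.
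\end{lemma}

\begin{proof}
Choose $\rho$ with $m^{p^2+1}\leq p^\rho<p\,m^{p^2+1}$, and choose
$a_1,\dots,a_m\in\F_p^\rho$ independently and uniformly.

At most $(pm)^{p^2}$ nonzero vectors $c\in\F_p^m$ have $p^2$ or fewer nonzero
coordinates. Each satisfies $\sum c_ia_i=0$ with probability $p^{-\rho}$. So,
with probability tending to $1$, none does.

For a nonzero linear form $\psi$ on $\F_p^\rho$, the values $\psi(a_i)$ are
independent and uniform. By Hoeffding's inequality, more than $3m/p$ of them lie
in $\{0,1\}$ with probability at most $\exp(-2m/p^2)$. There are only
polynomially many $\psi$. So, with probability tending to $1$, this happens for
none of them.

Fix $a_i$ with both properties and put
\[
L=\Bigl\{c/p:\ c\in\Z^m,\ \sum c_ia_i=0\Bigr\}.
\]
A point of $L\setminus\Z^m$ has more than $p^2$ coordinates of absolute value at
least $1/p$. A point of $\Z^m$ other than $0$ and the $\pm e_i$ has squared
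length at least $2$. This gives a).

If $\varphi$ is as in b), then $\sum c_i\varphi(e_i)\equiv0\pmod p$ whenever
$\sum c_ia_i=0$. So there is a linear form $\psi$ with
$\varphi(e_i)\equiv\psi(a_i)$ for all $i$. It is nonzero since $\varphi$ takes
the value $1$, and b) follows.
\end{proof}

\subsection{Passage to an arbitrary norm}

Fix such an $L$ with $m>1/\varepsilon$, and let $S=\{e_1,\dots,e_m\}$. Split
$\R^m$ orthogonally as $\R\times\R^{m-1}$, with $h(c)=\sum c_i/\sqrt m$. Choose
$\eta>0$ with $(1+\eta)^2<1+p^{-2}$.

By Dvoretzky's theorem \cite{Dvoretzky} there is $d_0$ such that every normed
space of dimension $d\geq d_0$ admits a linear map $T$ from $\R^{m-1}$ with
$|y|\leq\|Ty\|\leq(1+\eta)|y|$. Embed $L$ in $\R\times\R^d$ by
$(h,y)\mapsto(h,Ty)$. The closed cylinder of half-height $m^{-1/2}$ and radius
$(1+\eta)(1-1/m)^{1/2}$ contains the image of $S$. Any point of $L$ mapped into
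it has length at most $1+\eta$, so it is $0$ or belongs to $\pm S$.

Since $S$ is a basis of $\R^m$, a small change of the embedding can move its $m$
points independently. We make their norms $\|y\|$ distinct, and then put their
heights $h$ in the opposite order. By discreteness, $(L,S)$ is now a tight
pattern.

The Occurrence Lemma provides the blocks of $m$ consecutive terms. Suppose that
an expansion finds a nonempty subset of a block. The Binary Lemma, applied to
this subset, and Lemma \ref{lem:code} b) show that the subset has at most
$3m/p<\varepsilon m$ elements. \qed

\section{Demonstration of the Occurrence Lemma}\label{sec:occ}

\subsection{An open set of lattices}

Let $\mathcal{L}$ be the space of lattices of covolume $1$ in $\R\times\R^d$. Put
\[
a_t(h,y)=(e^{-dt}h,e^ty),\qquad
\Lambda_\theta=\{(q(\bu),y(\bu)):\bu\in\Z^{d+1}\}\in\mathcal{L}.
\]
By \eqref{eq:pair}, the dual lattice is
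$\Lambda_\theta^*=\{(\bg\cdot\bX,\widehat{\bg}):\bg\in\Z^{d+1}\}$. Relative
minima of $\Lambda_\theta$ give best approximations, and relative minima of
$\Lambda_\theta^*$ give best linear forms. The maps $a_t$ preserve relative
minima and ratios of heights.

Add to $L$ a very sparse lattice in a complement of its linear span. This creates
no new point in a prescribed ball. After a homothety we may therefore suppose
that $L\subset\Lambda\in\mathcal{L}$ and that $(\Lambda,S)$ is a pattern, which
is tight if $(L,S)$ is.

The cylinders are compact and $\Lambda$ is discrete. So there is an open,
relatively compact neighbourhood $V$ of the identity in $\mathrm{SL}_{d+1}(\R)$
such that $(\gamma\Lambda,\gamma S)$ is a pattern for all $\gamma\in\overline V$,
again tight if $(L,S)$ is. Let $U=V\Lambda$, and let $U^*$ be the set of duals of
the lattices in $U$. Both sets are open and nonempty.

If $a_t\Lambda_\theta\in U$, we get a copy of the pattern among the best
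approximations, with denominators $\asymp e^{dt}$. If
$a_t\Lambda_\theta\in U^*$, then $a_{-t}\Lambda_\theta^*\in U$, and we get a copy
among the best linear forms, with norms $\asymp e^t$. The implied constants
depend only on $V$ and $S$. So two times which differ by more than a fixed
constant give disjoint copies. In the tight case the terms of a copy are
consecutive, because an intermediate term would lie in the large cylinder.

By Lemma \ref{lem:growth} there is $c>0$ such that, for large $K$, the copies
obtained at times $0\leq t\leq cK$ lie among the first $K$ terms. It remains to
show that the sets
\begin{equation}\label{eq:times}
\{t\geq0:a_t\Lambda_\theta\in U\},\qquad\{t\geq0:a_t\Lambda_\theta\in U^*\}
\end{equation}
have positive lower density.

\subsection{Almost every vector}

The flow $a_t$ is ergodic for the invariant probability measure of $\mathcal{L}$,
by Moore's theorem. So almost every forward orbit is equidistributed. This
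property is preserved by the maps $(h,y)\mapsto(\alpha h+\beta\cdot y,My)$ of
determinant $1$, because their conjugates by $a_t$ converge as $t\to+\infty$.
Almost every element of $\mathrm{SL}_{d+1}(\R)$ is the product of such a map and
a map $(q,p)\mapsto(q,p-q\theta)$. By Fubini's theorem, the orbit of
$\Lambda_\theta$ is equidistributed for almost every $\theta$. The lower
densities of the sets \eqref{eq:times} are then at least the measures of $U$ and
$U^*$.

\subsection{Bases of a number field}

Let $\bX=(1,\theta)$ be a basis of $\mathbb{K}$, and let
$(\omega_0,\dots,\omega_d)$ be the dual basis for the trace form. For each
embedding $\tau$ of $\mathbb{K}$ in $\mathbb{C}$, put
$\ell_\tau(\bu)=\sum u_i\tau(\omega_i)$. Write $\ell$ for the form attached to
the inclusion $\mathbb{K}\subset\R$. Then $\ell(\bX)=1$, and the $d$ other forms
vanish at $\bX$. Hence $\ell=q+\beta\cdot y$ for some $\beta\in\R^d$, and the
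other $\ell_\tau$ are independent linear functions of $y$.

Consider the lattice
\[
\Lambda'=\{(\ell(\bu),y(\bu)):\bu\in\Z^{d+1}\}=n_\beta\Lambda_\theta,
\qquad n_\beta(h,y)=(h+\beta\cdot y,\,y).
\]
After a linear change of the coordinate $y$, which commutes with $a_t$, it is the
image of the module $\sum\Z\omega_i$ in $\mathbb{K}\otimes\R$. There $a_t$ acts
as multiplication by an element of norm $1$. By Dirichlet's unit theorem, the
elements of norm $1$ modulo those which preserve the module form a compact group.
On it $a_t$ acts by translations.

Thus, if the orbit of $\Lambda'$ meets an open set, it lies in a fixed compact
part of that set for a set of times of positive lower density. Since
$a_tn_\beta a_{-t}$ tends to the identity, the orbit of $\Lambda_\theta$ lies in
the open set at all such times which are large enough.

Now let $\theta'$ be any vector whose orbit meets both $U$ and $U^*$. Such
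vectors are dense. The group $\mathrm{GL}_{d+1}(\R)$ acts transitively on the
pairs (vector, linear form) with pairing $1$, and $\mathrm{GL}_{d+1}(\Q)$ is
dense in it. By changing the basis of $\mathbb{K}$, and dividing it by its first
element, we can therefore bring $(\theta,\beta)$ as close to $(\theta',0)$ as we
wish. The orbit of $\Lambda'$ then meets both $U$ and $U^*$. This proves Lemma
\ref{lem:occ}, and completes the proofs of Theorems \ref{thm:omit} and
\ref{thm:block}. \qed

\section{From the Vertex Lemma to the Bounded Gaps Theorem}\label{sec:gaps}

From now on the norm is euclidean. Unless otherwise stated, the constants in
$\ll$ and $\asymp$ depend only on $d$. Since $r_0\leq\sqrt d/2$, Lemma
\ref{lem:growth} gives $k_0=k_0(d)$ such that $r_k<1$ for $k\geq k_0$. We
consider only such indices.

We use three standard facts on the successive minima $\lambda_i$ of a lattice
$\Gamma\subset\R^d$ \cite[Chapters V and VIII]{CasselsGN}. The first is
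Minkowski's second theorem. The second is that $\Gamma$ has a basis whose $i$-th
vector has norm $\ll\lambda_i$. The third is Mahler's inequality
$1\leq\lambda_1(\Gamma)\lambda_d(\Gamma^*)\ll1$.

\subsection{A norm attached to each best approximation}

Put $e_k=-y(\bv_k)$, so that $|e_k|=r_k$. The projection along $\bv_k$ is
\begin{equation}\label{eq:proj}
\pi_k(\bu)=y(\bu)+\frac{q(\bu)}{q_k}\,e_k .
\end{equation}
As $\bv_k$ is primitive, $\Gamma_k=\pi_k(\Z^{d+1})$ is a lattice of covolume
$1/q_k$. Its dual $\Gamma_k^*$ consists of the $\widehat{\bg}$ with
$\bg\in\Z^{d+1}$ and $\bg\cdot\bv_k=0$. For such $\bg$ we have
$\bg\cdot\bu=\widehat{\bg}\cdot\pi_k(\bu)$.

Every nonzero $w\in\Gamma_k$ has a lift $\bu$ with $|q(\bu)|\leq q_k/2$, and then
$|y(\bu)|>r_k$. So \eqref{eq:proj} gives
\begin{equation}\label{eq:min}
\lambda_1(\Gamma_k)\geq r_k/2 .
\end{equation}

Let $D_k=\{\xi\in\R^d:\xi\cdot\zeta\leq|\zeta|^2/2\text{ for all }
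\zeta\in\Gamma_k^*\}$ be the Voronoi cell of the dual lattice. We define
\[
|y|_k=\max_{\xi\in D_k}\xi\cdot y .
\]

\begin{lemma}[Voronoi Norms]\label{lem:norm}
\textbf{a)} $\frac12\lambda_1(\Gamma_k^*)\,|y|\leq|y|_k\ll|y|/r_k$.

\textbf{b)} $\Gamma_k$ has a basis $w_1,\dots,w_d$ such that
$|\sum t_iw_i|_k\asymp\max|t_i|$ for all $t\in\R^d$.

\textbf{c)} $|y\cdot w|\leq2|w|^2\,|y|_k$ for all $w\in\Gamma_k$ and $y\in\R^d$.

\textbf{d)} If $l>k$, then $|y|_k\ll|y|_l$.
\end{lemma}

\begin{proof}
a) The cell $D_k$ contains the ball of radius $\lambda_1(\Gamma_k^*)/2$. Its
points have length $\ll\lambda_d(\Gamma_k^*)\ll1/r_k$, by \eqref{eq:min}.

b) The volume of $D_k$ is the covolume of $\Gamma_k^*$, and the interior of
$2D_k$ contains no nonzero point of $\Gamma_k^*$. By Minkowski's second theorem,
all the successive minima of $D_k$ equal $2$. So $\Gamma_k^*$ has a basis
contained in a bounded multiple of $D_k$. The coordinates of a point of $D_k$ in
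this basis are bounded, since otherwise convexity would make the volume of $D_k$
too large. Take for $(w_i)$ the dual basis.

c) Let $w\neq0$ and $\zeta\in\Gamma_k^*$. As $w\cdot\zeta$ is an integer,
$w\cdot\zeta\leq(w\cdot\zeta)^2\leq|w|^2|\zeta|^2$. Hence $w/(2|w|^2)\in D_k$.

d) Let $\xi\in D_k$ and $\zeta=\widehat{\bg}\in\Gamma_l^*$, where
$\bg\cdot\bv_l=0$. By \eqref{eq:proj}, $|\pi_l(\bv_k)|\leq2r_k$. If
$|\zeta|<1/(2r_k)$, the integer $\bg\cdot\bv_k=\zeta\cdot\pi_l(\bv_k)$ vanishes.
Then $\zeta\in\Gamma_k^*$, and $\xi\cdot\zeta\leq|\zeta|^2/2$. If
$|\zeta|\geq1/(2r_k)$, then $\xi\cdot\zeta\ll|\zeta|/r_k\leq2|\zeta|^2$. So $D_k$
lies in a bounded multiple of $D_l$.
\end{proof}

Part d) is what lets us compare two scales without any Diophantine hypothesis on
$\theta$.

\subsection{Statement of the Vertex Lemma}

Call the index $k$ \emph{isolated} if $q_{k+1}\geq2^{1/A}q_k$. By Lemma
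\ref{lem:growth}, one of any $A$ consecutive indices is isolated.

\begin{lemma}[Vertex Lemma]\label{lem:vertex}
There are constants $C$ and $J\geq k_0$, depending only on $d$, with the
following property. For every $\theta$ and every isolated $k\geq2J$, there is a
basis $\bb_0=\bv_k,\bb_1,\dots,\bb_d$ of $\Z^{d+1}$, with dual basis $(\bg_i)$,
such that for $0\leq i\leq d$:
\begin{equation}\label{eq:vertex}
|\pi_k(\bb_i)|_k\leq C,\qquad
\frac{q_{k-J}}{C}\leq q(\bb_i)\leq Cq_k,\qquad
\bg_i\cdot\bX\geq\frac1{Cq_{k+J}} .
\end{equation}
\end{lemma}

We admit this lemma until Section \ref{sec:vertex}. Such a basis satisfies
\begin{equation}\label{eq:cons}
|y(\bb_i)|_k\ll1,\qquad|\widehat{\bg}_i\cdot y|\ll|y|_k\quad(y\in\R^d).
\end{equation}
The first estimate follows from \eqref{eq:proj} and $|e_k|_k\ll1$. For $i\geq1$,
the numbers $\widehat{\bg}_i\cdot y$ are the coordinates of $y$ in the basis
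$(\pi_k(\bb_i))$. This basis differs from $(w_i)$ by a bounded unimodular matrix,
which gives the second estimate for $i\geq1$. The case $i=0$ follows from the
identity $\sum_iq(\bb_i)\,\widehat{\bg}_i\cdot y=q(0,y)=0$.

\subsection{Proof of Part a) of Theorem \ref{thm:gaps}}

Let $2J\leq k<l$ be isolated. Let $(\bg_i)$ be the dual basis attached to $k$,
and let $\bb$ be a vector of the basis attached to $l$. By Lemma \ref{lem:norm}
d) and \eqref{eq:cons},
\[
|\widehat{\bg}_i\cdot y(\bb)|\ll|y(\bb)|_k\ll|y(\bb)|_l\ll1 .
\]
Therefore \eqref{eq:pair} and \eqref{eq:vertex} give
\[
\bg_i\cdot\bb\geq\frac{q_{l-J}}{C^2q_{k+J}}-O(1).
\]
By Lemma \ref{lem:growth} this is positive as soon as $l-k\geq N_1$, for some
$N_1=N_1(d)$. The basis attached to $l$ then lies in the interior of the cone
attached to $k$.

Choose isolated indices $k(0)<k(1)<\cdots$ with $2J\leq k(0)<2J+A$ and
$N_1\leq k(s+1)-k(s)<N_1+A$. The attached bases form an expansion, and its
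transition matrices have positive entries. It finds every $\bv_{k(s)}$, so we may
take $N=2J+N_1+A$.

A nonzero integer form vanishes at only finitely many $\bv_k$, since it does not
vanish at $\bX$. Also, a bound on $\widehat{\bg}$ and the relation
$\bg\cdot\bv_k=0$ bound $\bg$. Hence $\lambda_1(\Gamma_k^*)\to\infty$. Lemma
\ref{lem:norm} a) and \eqref{eq:cons} now give $y(\bb_i^{(s)})\to0$. \qed

\subsection{Proof of Parts b) and c) of Theorem \ref{thm:gaps}}

Here the constants may depend on $\theta$. Let $\theta$ be badly approximable.
Minkowski's first theorem gives $q_{k+1}r_k^d\ll1$. Hence $q_{k+1}\asymp q_k$ and
$r_k\asymp q_k^{-1/d}$. By \eqref{eq:min} and Minkowski's second theorem,
$\lambda_d(\Gamma_k)\ll r_k$. So $\lambda_1(\Gamma_k^*)\gg1/r_k$ and
$|y|_k\asymp|y|/r_k$.

We combine this with \eqref{eq:vertex}, \eqref{eq:cons} and the identity
$\sum_iq(\bb_i)(\bg_i\cdot\bX)=1$. For the basis attached to $k$ we obtain
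\begin{equation}\label{eq:dir}
q(\bb_i)\asymp q_k,\quad|y(\bb_i)|\ll q_k^{-1/d},\quad
\bg_i\cdot\bX\asymp q_k^{-1},\quad|\widehat{\bg}_i|\ll q_k^{1/d}.
\end{equation}
This proves b).

Suppose next that $(1,\theta)$ is a basis of a number field. Then $\theta$ is
badly approximable \cite[Chapter V]{CasselsDA}. Fix an integer $D\geq1$ such that
the $D\theta_j$ are algebraic integers, and put $x_i=D\,\bg_i\cdot\bX$. By
\eqref{eq:dir}, $x_i\asymp q_k^{-1}$, and the $d$ other conjugates of $x_i$ are
$\ll q_k^{1/d}$. So the norm of $x_i$ is a bounded nonzero integer. It follows
that each of these conjugates has absolute value $\asymp q_k^{1/d}$.

The ratios $x_i/x_0$ thus have bounded conjugates. They become algebraic integers
when multiplied by the norm of $x_0$, which is bounded. So they take finitely
many values, and the expansion makes a loop.

Conversely, suppose that $\bX^{(s')}=\lambda\bX^{(s)}$ with $s'>s$. We have
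$\bX^{(s)}=P\,\bX^{(s')}$, where $P$ is unimodular with positive entries. So
$\bX^{(s)}$ is a positive eigenvector of $P$ for the eigenvalue $1/\lambda$. This
eigenvalue is a unit of degree at most $d+1$, and it is simple by the
Perron--Frobenius theorem. Hence $\bX^{(s)}$, and then $\bX$, is proportional to
a vector with coordinates in $\Q(\lambda)$. The $d+1$ independent numbers
$1,\theta_1,\dots,\theta_d$ therefore form a basis of $\Q(\lambda)$. \qed

\section{Demonstration of the Vertex Lemma}\label{sec:vertex}

\subsection{Passage to a limit}

Suppose that the lemma is false. For each large integer $j$ there are then a
vector $\theta$ and an isolated index $k\geq2j$, both depending on $j$, for which
no basis satisfies \eqref{eq:vertex} with $C=J=j$. The conditions
\eqref{eq:vertex} weaken as $C$ and $J$ grow. So it is enough to satisfy them
along a subsequence, with $C$ and $J$ independent of $j$. In this section,
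constants may depend on the sequence but not on $j$.

Put $h=q(\cdot)/q_k$, $\bv=\bv_k$ and $\bx=q_k\bX$. Then $h(\bv)=h(\bx)=1$ and
$\pi_k(\bx)=e_k$. Lift the basis $(w_i)$ of Lemma \ref{lem:norm} b) to integer
vectors $\ba_i$ with $0\leq h(\ba_i)<1$. We use the basis
$(\bv,\ba_1,\dots,\ba_d)$ to identify the lattices for the different values of
$j$. A vector or a form is called \emph{fixed} if its coordinates do not depend
on $j$.

Write $\bx=t_0\bv+\sum t_i\ba_i$ and $t=(t_1,\dots,t_d)$. Since
$e_k=\sum t_iw_i$ and $|e_k|_k\ll1$, the vector $t$ is bounded. So is
$t_0=1-\sum t_ih(\ba_i)$. Along a subsequence, $h$, $\bx$ and $t$ converge to
limits $\bar h$, $\bar{\bx}$ and $\bar t$, with
$\bar h(\bv)=\bar h(\bar{\bx})=1$.

We must find a basis $(\bv,\bb_1,\dots,\bb_d)$ with bounded coordinates such
that, for some constant $J$,
\begin{equation}\label{eq:goal}
h(\bb_i)\gg q_{k-J}/q_k,\qquad\bg_i\cdot\bx\gg q_k/q_{k+J}.
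\end{equation}
For a fixed basis, each of these conditions holds as soon as its left-hand side
has a positive limit. There are three cases.

\subsection{First Case: $\bar t=0$}

Let $\mu=\max_{i\geq1}|t_i|$. For $J\geq1$ the point $\pi_k(\bv_{k+J})$ of
$\Gamma_k$ is nonzero. By \eqref{eq:proj} and Lemma \ref{lem:norm} a) and b),
\[
1\ll|\pi_k(\bv_{k+J})|_k\ll\frac{r_{k+J}}{r_k}+\frac{q_{k+J}}{q_k}\,\mu .
\]
By Lemma \ref{lem:growth} we can fix $J$ so large that this gives
$\mu\gg q_k/q_{k+J}$.

After a permutation and a change of sign we have $t_1=\mu$. Replace the
coordinates $t_i$, for $i\geq2$, by $t_i+2t_1$. This is a bounded unimodular
change of basis in $\Gamma_k$, and all the coordinates of $e_k$ now lie in
$[\mu,3\mu]$. Lift the new basis to vectors $\bb_i$ with $1\leq h(\bb_i)<2$. Then
$\bg_i\cdot\bx\geq\mu$ for $i\geq1$, and $\bg_0\cdot\bx\geq1-6d\mu$, which tends
to $1$. This gives \eqref{eq:goal}.

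\subsection{Second Case: $\bar t$ is not a real multiple of an integer vector}

The group $\sum\Z\bar t_i$ is dense in $\R$. So there is a fixed integer form
$\bg_0$ with $\bg_0\cdot\bv=1$ and $0<\bg_0\cdot\bar{\bx}<1$. Let $M$ be the
lattice of integer points in its kernel, and put
$\bz=\bar{\bx}-(\bg_0\cdot\bar{\bx})\bv$. Then $\bz\in M\otimes\R$ and
$\bar h(\bz)>0$. It suffices to find a basis of $M$ on which $\bar h$ is positive
and in which $\bz$ has positive coordinates.

Let $R$ be the smallest rational subspace containing $\bz$. Its dimension $\rho$
is at least $2$. Choose a basis $\bb_{\rho+1},\dots,\bb_d$ of a complement of
$M\cap R$ in $M$. By adding vectors of $M\cap R$ we may suppose that $\bar h$ is
positive on each of them.

The Jacobi--Perron algorithm converges for every rationally independent vector
\cite{Perron,Schweiger}. Applied in $M\cap R$, it gives bases
$\bb_1,\dots,\bb_\rho$ of this lattice in which $\bz$ has positive coordinates,
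and whose directions tend to that of $\bz$. This direction is irrational, so the
lengths of these vectors tend to infinity, and so do their values under $\bar h$.
Take one such basis on which $\bar h$ is positive and for which
$\bar h(\bb_1)>\sum_{i>\rho}\bar h(\bb_i)$.

Finally replace $\bb_1$ by $\bb_1-\sum_{i>\rho}\bb_i$. The form $\bar h$ is
positive on the resulting basis of $M$. The last $d-\rho$ coordinates of $\bz$
are now equal to its first coordinate, so all are positive.

\subsection{Third Case: $\bar t$ is a nonzero multiple of an integer vector}

Write $\bar t=\alpha n$, with $\alpha>0$ and $n\in\Z^d$ primitive. Let $\bu$ be
the fixed lift of $w=\sum n_iw_i$ for which $a=\bar h(\bu)$ lies in $(0,1]$. Then
\begin{equation}\label{eq:line}
\bar{\bx}=(1-\alpha a)\,\bv+\alpha\,\bu .
\end{equation}

\emph{Step 1: $\alpha a<1$.} We have $|e_k-\alpha w|_k\to0$. By Lemma
\ref{lem:norm} c), $e_k\cdot w=(\alpha+o(1))|w|^2$. In particular
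$|w|\ll r_k$. Since $y(\bu)=w-h(\bu)e_k$, we get
\begin{equation}\label{eq:yu}
|y(\bu)|^2=a^2r_k^2+(1-2\alpha a)|w|^2+o(r_k^2).
\end{equation}
If $\alpha a\geq1$, then \eqref{eq:min} gives
$|y(\bu)|^2\leq(\frac34+o(1))r_k^2$. On the other hand
$0<q(\bu)<2^{1/A}q_k\leq q_{k+1}$ for large $j$, because $k$ is isolated. This
contradicts the definition of $\bv_{k+1}$.

\emph{Step 2: completing the basis.} Complete $(\bv,\bu)$ to a fixed basis by
vectors $\bb_2,\dots,\bb_d$. By subtracting multiples of $\bu$ we obtain
$0\leq\bar h(\bb_i)<a$. Euclid's algorithm, applied to pairs of these vectors,
makes all the $\bar h(\bb_i)$ but one as small as we wish. It keeps them
nonnegative and does not increase their maximum. So we may suppose that, for some
$\eta>0$,
\begin{equation}\label{eq:sum}
\bar h(\bb_i)\geq0,\qquad\sum_{i\geq2}\bigl(\bar h(\bb_i)+\eta\bigr)<a .
\end{equation}

\emph{Step 3: a lower bound for the denominators.} By Dirichlet's theorem there
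is a fixed nonzero $\bz\in\Z\bv+\Z\bu$ with $|\bar h(\bz)|\leq\eta$. By
\eqref{eq:yu}, $|y(\bz)|\ll r_k$. Lemma \ref{lem:growth} gives a constant $J$
such that $|y(\bz)|<r_{k-J}<1$ for large $j$. Then $q(\bz)\neq0$, and the
definition of $\bv_{k-J}$ gives $|q(\bz)|>q_{k-J}$.

We may change the sign of $\bz$, and of those $\bb_i$ for which
$\bar h(\bb_i)=0$, without affecting \eqref{eq:sum}. Along a further subsequence
we can thus suppose that $h(\bz)>0$ and $h(\bb_i)\geq0$ for $i\geq2$. Replace each
of these $\bb_i$ by $\bb_i+\bz$. Now $h(\bb_i)>q_{k-J}/q_k$.

Put $\bb_1=\bu-\sum_{i\geq2}\bb_i$. Then $(\bv,\bb_1,\dots,\bb_d)$ is a fixed
basis, and $\bar h(\bb_1)>0$ by \eqref{eq:sum}. By \eqref{eq:line}, the
coordinates of $\bar{\bx}$ in this basis are $1-\alpha a,\alpha,\dots,\alpha$,
which are all positive. So \eqref{eq:goal} holds.

This proves the Vertex Lemma, and with it Theorem \ref{thm:gaps}. \qed

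\section{Related themes and references}\label{sec:bib}

The closest earlier work is that of Brentjes \cite{Brentjes2,Brentjes}. He set up
the general notion of an expansion along a line and solved the best approximation
problem in dimension two. The problem itself goes back at least to Szekeres
\cite{Szekeres}. Cusick \cite{Cusick} proved Szekeres' conjecture on linear forms
for one pair of cubic numbers. Theorems \ref{thm:omit} and \ref{thm:block} show
that in high dimension no change of Szekeres' rule can give either of the two
properties he conjectured.

It is often said that best approximation and unimodularity cannot be reconciled.
This refers to results of Lagarias \cite{LagII} and Moshchevitin (see
\cite{Mosh}), by which \emph{consecutive} best approximations need not form
bases; the survey \cite{Chevallier} gives an account. That phenomenon already
occurs in dimension two, where Brentjes' algorithm nevertheless finds every best
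approximation. So it does not decide the question studied here, in which
auxiliary vectors are allowed.

The nesting of the cones is essential in Theorem \ref{thm:omit}. Without it, any
sequence of primitive vectors can be placed in a sequence of bases. The geodesic
algorithm of Lagarias \cite{LagGeo} finds the best approximations in the sense of
Hermite in every dimension, but its matrices are not nonnegative. Nor are those
of the strongly convergent algorithm of Ferguson and Forcade \cite{FF}. The
content of Theorem \ref{thm:gaps} a) is that bounded gaps are compatible with
nested cones, for every $\theta$.

Parts b) and c) of Theorem \ref{thm:gaps} are modelled on the two-dimensional
theorems of Drouin \cite{Drouin}. From that paper we take the loop property as
the form of Lagrange's theorem suited to algorithms with memory, and the plan of
deducing it from a Dirichlet property of whole bases. As there, a loop need not
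make the expansion periodic.

The passage to the space of lattices in Section \ref{sec:occ} is Dani's
correspondence \cite{Dani}. Cheung and Chevallier \cite{CC} use it to study the
statistics of best approximations, and the first part of the Occurrence Lemma is
an application of the same standard method. The lattice of Lemma \ref{lem:code}
is an instance of Construction A \cite{CS}. The projected lattices $\Gamma_k$ are
a familiar tool for best approximations \cite{Cheung,Chevallier}.

It remains to decide whether Brentjes' theorem extends to the dimensions $3$ to
$6$.

\begin{thebibliography}{99}

\bibitem{Brentjes2} A. J. Brentjes, \emph{A two-dimensional continued fraction
algorithm for best approximations with an application in cubic number fields},
J. Reine Angew. Math. \textbf{326} (1981), 18--44.

\bibitem{Brentjes} A. J. Brentjes, \emph{Multi-dimensional continued fraction
algorithms}, Mathematical Centre Tracts 145, Amsterdam, 1981.

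\bibitem{CasselsDA} J. W. S. Cassels, \emph{An introduction to Diophantine
approximation}, Cambridge University Press, 1957.

\bibitem{CasselsGN} J. W. S. Cassels, \emph{An introduction to the geometry of
numbers}, Springer, 1959.

\bibitem{Cheung} Y. Cheung, \emph{Hausdorff dimension of the set of singular
pairs}, Ann. of Math. \textbf{173} (2011), 127--167.

\bibitem{CC} Y. Cheung and N. Chevallier, \emph{L\'evy--Khintchin theorem for
best simultaneous Diophantine approximations}, arXiv:1906.11173.

\bibitem{Chevallier} N. Chevallier, \emph{Best simultaneous Diophantine
approximations and multidimensional continued fraction expansions}, Mosc. J.
Comb. Number Theory \textbf{3} (2013), 3--56.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices
and groups}, 3rd ed., Springer, 1999.

\bibitem{Cusick} T. W. Cusick, \emph{The Szekeres multidimensional continued
fraction}, Math. Comp. \textbf{31} (1977), 280--317.

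\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous
spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985),
55--89.

\bibitem{Drouin} C. Drouin, \emph{A two-dimensional continued fraction algorithm
with Lagrange and Dirichlet properties}, arXiv:1502.04231.

\bibitem{Dvoretzky} A. Dvoretzky, \emph{Some results on convex bodies and Banach
spaces}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 123--160.

\bibitem{FF} H. R. P. Ferguson and R. W. Forcade, \emph{Multidimensional
Euclidean algorithms}, J. Reine Angew. Math. \textbf{334} (1982), 171--181.

\bibitem{LagI} J. C. Lagarias, \emph{Best simultaneous Diophantine
approximations. I. Growth rates of best approximation denominators}, Trans. Amer.
Math. Soc. \textbf{272} (1982), 545--554.

\bibitem{LagII} J. C. Lagarias, \emph{Best simultaneous Diophantine
approximations. II. Behavior of consecutive best approximations}, Pacific J.
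Math. \textbf{102} (1982), 61--88.

\bibitem{LagGeo} J. C. Lagarias, \emph{Geodesic multidimensional continued
fractions}, Proc. London Math. Soc. \textbf{69} (1994), 464--488.

\bibitem{Mosh} N. G. Moshchevitin, \emph{Best Diophantine approximations: the
phenomenon of degenerate dimension}, London Math. Soc. Lecture Note Ser. 338
(2007), 158--182.

\bibitem{Perron} O. Perron, \emph{Grundlagen f\"ur eine Theorie des Jacobischen
Kettenbruchalgorithmus}, Math. Ann. \textbf{64} (1907), 1--76.

\bibitem{Schweiger} F. Schweiger, \emph{Multidimensional continued fractions},
Oxford University Press, 2000.

\bibitem{Szekeres} G. Szekeres, \emph{Multidimensional continued fractions},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{13} (1970), 113--140.

\end{thebibliography}

\end{document}
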